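\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}\newcommand{\e}{\varepsilon}\newcommand{\rd}{\,\mathrm d}
\newcommand{\OO}{\mathcal O}\newcommand{\oo}{\mathrm o}\newcommand{\MM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{What mean values determine in the unitary model\\ of the zeta function on short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a law on $N$ points of the circle a $K$-mimic if it agrees with the circular unitary ensemble on all trigonometric polynomials of degree at most $KN$ in each point. We prove that the Fyodorov--Hiary--Keating limit law for the maximum of the characteristic polynomial holds for all $K$-mimics if and only if $K\to\infty$. For fixed $K$, we construct mimics with sine-process statistics whose centered maximum lies on a lattice with probability $1-\e$. Thus, in this model, the Riemann hypothesis, the GUE hypothesis and the exact values of all even moments do not together imply the limit law. We also show that no fixed $K$ determines the Keating--Snaith constant at any exponent other than an even integer. Finally, once zeros may leave the circle, the standard unconditional mean values allow a maximum of size $N^{(5+\theta)/4+\oo(1)}$ over $N^\theta$ circles, for every $\theta>3$. The unconditional range $\theta\le3$ of Arguin, Ouimet and Radziwi\l\l{} is therefore the largest that these mean values can give.
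\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Moments and maxima of the zeta function}

Let $\tau$ be uniform on $[T,2T]$. Keating and Snaith (2000) conjectured that
\begin{equation}\label{KS}
\E|\zeta(\tfrac12+\ii\tau)|^\beta\sim C_\beta(\log T)^{\beta^2/4},\qquad\beta>0,
\end{equation}
with an explicit constant $C_\beta$. For even $\beta$, Conrey et al.\ (2005) extended the conjecture to shifted moments and to all lower-order terms. The upper bound of the right order holds for $\beta\le4$ (Heap, Radziwi\l\l{} and Soundararajan, 2019), and for all $\beta$ on the Riemann hypothesis (Soundararajan, 2009; Harper, 2013). The asymptotic is known only for $\beta=2,4$.

On short intervals, Fyodorov, Hiary and Keating (2012) predicted that
\begin{equation}\label{FHK}
\max_{|h|\le1}\log|\zeta(\tfrac12+\ii\tau+\ii h)|-\log\log T+\tfrac34\log\log\log T
\end{equation}
converges in law. Tightness was proved by Arguin, Bourgade and Radziwi\l\l{} (2020, 2023). Ouimet (2026) obtained a limit law on expanding intervals near the critical line. Convergence on the line is open.

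Arguin, Ouimet and Radziwi\l\l{} (2021) treated intervals of length $\log^\theta T$. For $\theta\ge0$ they showed that, with probability $1-\oo(1)$,
\begin{equation}\label{AOR}
\begin{aligned}
\max_{|h|\le\log^\theta T}|\zeta(\tfrac12+\ii\tau+\ii h)|&=(\log T)^{\sqrt{1+\theta}+\oo(1)},\\
\int_{|h|\le\log^\theta T}|\zeta(\tfrac12+\ii\tau+\ii h)|^\beta\rd h&=(\log T)^{f_\theta(\beta)+\oo(1)}.
\end{aligned}
\end{equation}
Here $f_\theta(\beta)$ equals $\beta^2/4+\theta$ for $\beta\le2\sqrt{1+\theta}$, and $\beta\sqrt{1+\theta}-1$ for larger $\beta$. Their upper bounds assume the Riemann hypothesis when $\theta>3$. Without it, the fourth moment gives only the exponent $(5+\theta)/4$ for the maximum. The large value estimates of de Faveri and Pandey (2026) concern values that are powers of $T$, and do not reach this range.

Three problems therefore remain: the limit law of \eqref{FHK}, the constant in \eqref{KS}, and the removal of the Riemann hypothesis from \eqref{AOR}. Progress so far has come from mean values of polynomial expressions in $\zeta$ and in sums over primes. We ask whether such mean values can settle the three problems, and we answer this in the unitary model.

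Our theorems concern the model only. We neither prove nor disprove the three statements for $\zeta$, which we expect to be true.

\subsection{Moments and maxima in the unitary model}

Let $\T=\R/2\pi\Z$. For $x\in\T^N$, put
\[
P_x(h)=\prod_{j=1}^N(1-e^{\ii(x_j-h)}),\qquad M(x)=\max_h\log|P_x(h)|,
\]
and let $m_N=\log N-\frac34\log\log N$. The circular unitary ensemble (CUE) has density $\rho_N=|\Delta|^2/N!$, where $\Delta(x)=\prod_{j<k}(e^{\ii x_j}-e^{\ii x_k})$. For $N\approx\log T$, the polynomial $P_x$ models $\zeta$ on an interval of length $2\pi$. Under CUE, Chhaibi, Madaule and Najnudel (2018) proved that $M-m_N$ is tight. Paquette and Zeitouni (2025, Theorem 1.1) proved that
\begin{equation}\label{PZ}
M-m_N\longrightarrow\mathcal R\quad\text{in law},
\end{equation}
where $\mathcal R$ is a Gumbel variable plus an independent shift. In particular, $\mathcal R$ has no atoms. The shift is studied further by Lambert et al.\ (2026).

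A \emph{$K$-mimic} is a probability measure $\mu$ on $\T^N$, invariant under permutations and common rotations, such that
\[
\int F\rd\mu=\int F\rho_N\rd x
\]
for every trigonometric polynomial $F$ of degree at most $KN$ in each variable.

Already for $K=1$, this is far more than is known about $\zeta$. The analogue of the Riemann hypothesis holds. Every shifted moment with at most $KN$ factors $P_x(h)$ and at most $KN$ conjugate factors has exactly its CUE value. So does every $n$-level correlation with Fourier support in $[-K,K]^n$, in units of the mean spacing. For $\zeta$, Rudnick and Sarnak (1996) cover the region $\sum|\xi_j|<2$.

\begin{theorem}[Local maximum]\label{thm:max}\leavevmode
\begin{enumerate}
\item[(i)] Let $K\ge1$ and $\e>0$ be given. There is $\delta>0$ such that, for all large $N$, some $K$-mimic $\mu_N$ satisfies
\[
\mu_N(M-m_N\in\delta\Z)\ge1-\e.
\]
Moreover, for every arc $I$, the laws of the set of points in $I$ under $\mu_N$ and under CUE are within $|I|$ in total variation.
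\item[(ii)] If $K_N\to\infty$, then \eqref{PZ} holds for every sequence of $K_N$-mimics.
\end{enumerate}
Consequently, \eqref{PZ} holds for all $K_N$-mimics if and only if $K_N\to\infty$.
\end{theorem}

\begin{proof}
See Section~\ref{s:bounded} for (i) and Section~\ref{s:growing} for (ii).
\end{proof}

The ensembles in (i) are asymptotically indistinguishable from CUE on every arc of length $\oo(1)$, so they satisfy the GUE hypothesis. If we use them for odd $N$ and use CUE for even $N$, then $M$ has no limit law under any deterministic centering.

\begin{theorem}[Moments]\label{thm:mom}
Let $K\ge1$ be given, and let $\beta>0$ not be an even integer. There is $c>0$ such that, for all large $N$, some $K$-mimic $\mu_N$ satisfies
\[
\int|P_x(0)|^\beta\rd\mu_N\le(1-c)\int|P_x(0)|^\beta\rho_N\rd x.
\]
\end{theorem}

\begin{proof}
See Section~\ref{s:mom}.
\end{proof}

To discuss unconditional results, we let the zeros leave the circle and keep the functional equation. Let $\mathcal S_N$ be the set of polynomials
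\[
P(h)=\sum_{j=0}^Na_je^{-\ii jh},\qquad a_0=1,\quad a_{N-j}=a_N\overline{a_j}.
\]
The coefficient $a_j$ corresponds to the terms of $\zeta$ with $n\approx T^{j/N}$, and we give it weight $j$. Call a polynomial in the $a_j,\overline{a_j}$ \emph{admissible} if it has total degree at most $5$ in the variables with $N/3<j<2N/3$. For polynomials $A,B$ in the $a_j$, the following are admissible:
\begin{itemize}
\item $A\overline B$, when $A,B$ have weight at most $N$. This covers the mean value theorem for Dirichlet polynomials of length $T$ and, by Newton's identities, the Rudnick--Sarnak correlations.
\item $P(h_1)\overline{P(h_2)}A\overline B$, when $A,B$ have weight at most $2N/3$. For $\zeta$, the twisted second moment was evaluated up to length $T^{17/33}$ by Bettin, Chandee and Radziwi\l\l{} (2017), and up to $T^{4/7}$ for mollifiers by Conrey (1989).
\item $P(h_1)P(h_2)\overline{P(h_3)P(h_4)}A\overline B$, when $A,B$ have weight at most $N/3$. For $\zeta$, Bettin et al.\ (2020) reach length $T^{1/4}$.
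\end{itemize}
We model an interval of length $\log^\theta T$ by $\lceil N^\theta\rceil$ independent circles.

\begin{theorem}[Long intervals]\label{thm:long}
Let $\theta>3$ be given. There are probability measures $\mu_N$ on $\mathcal S_N$ that agree with CUE on all admissible polynomials, are within $\OO(N^{-3})$ of CUE in total variation, and have the following property. If $P_1,\dots,P_J$ are independent samples from $\mu_N$ and $J=\lceil N^\theta\rceil$, then for each $\beta>4$, with probability $1-\oo(1)$,
\[
\max_{j\le J}\max_h|P_j(h)|=N^{(5+\theta)/4+\oo(1)},\qquad
\sum_{j\le J}\int_\T|P_j|^\beta\rd h=N^{\beta(5+\theta)/4-1+\oo(1)}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{s:long}.
\end{proof}

Both exponents are strictly larger than those in \eqref{AOR}. They are the exponents that follow from the fourth moment alone.

\subsection{Relations to other models}

The idea of testing a method against an ensemble that imitates CUE is due to Tao (2019) and to Lagarias and Rodgers (2020, 2021). They used lattice ensembles to show that the known correlations do not exclude the Alternative Hypothesis. After a random rotation, Tao's ensemble on the $2N$-th roots of unity is a $1$-mimic. He observed that its integer moments agree with those of CUE up to very high order, and Rodgers and Vallabhaneni (2023) computed all of its integer moments and ratios. The ensemble in Theorem~\ref{thm:mom} is a smooth version of this construction, and our contribution there is the estimate of its fractional moments. Theorems~\ref{thm:max}(i) and \ref{thm:long} use different constructions, which act only near high points.

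The prediction of the limit law rests on continuing integer moments of $\int|P_x|^\beta$ to other exponents; see Fyodorov and Keating (2014). For even $\beta$, each such moment is the same for a mimic as for CUE once $N$ is large. Theorem~\ref{thm:max} thus shows that the continuation carries additional information. Averages of ratios are not polynomial statistics, and our results do not limit what follows from the ratios conjectures.

\medskip\noindent\textbf{Notation.}
The symbols $\P,\E$ refer to CUE unless stated otherwise, and $\E_n$ specifies the dimension. Integrals over $\T$ and $\T^N$ use the uniform probability measure. For $u\in\T$, we write $|u|$ for the distance to $0$, and $s(u)=|1-e^{\ii u}|\asymp|u|$. For $P\in\mathcal S_N$, the function $Z(h)=a_N^{-1/2}e^{\ii Nh/2}P(h)$ is real on $\R$, where we fix a branch of the square root. If $P=P_x$, then $Z(h)=\pm\prod_j2\sin\frac{h-x_j}2$. We set
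\[
W_x(h)=\sum_js(h-x_j)^{-2}=-(\log|Z|)''(h),\qquad
\MM_N(\beta)=\E_N|P_x(0)|^\beta.
\]

\subsection{Outline of the proof}

As a function of one point, the CUE density is a trigonometric polynomial of degree less than $N$. We may therefore alter the reference measure $\mathrm dx$ at high frequencies in that variable, in a way that depends arbitrarily on the other variables.

For Theorem~\ref{thm:max}(i), we move one point near the maximum by at most $\eta/N$, until $M-m_N$ reaches the lattice. We then subtract the low-frequency part of this change. There are $N$ such corrections, one for each label, and their sum must be small at \emph{every} configuration for the result to be a positive measure. This is the content of Lemma~\ref{lem:key}.

For Theorem~\ref{thm:max}(ii), we add independent noise of size $\oo(1/N)$, with a band-limited density, to each point. This makes a mimic and CUE identical in law. It remains to show that the noise hardly changes either maximum.

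For Theorem~\ref{thm:mom}, we place CUE in a rapidly oscillating weight. The function $s(u)^\beta$ has nonzero Fourier coefficients of every high order exactly when $\beta$ is not even, and these produce a second-order term of definite sign.

For Theorem~\ref{thm:long}, we add to $P$ a bump built from the middle coefficients, at a point where $|P|\approx N^2$. Admissible statistics depend only on the first five moments of the height of the bump. A height $V$ can then be given relative probability about $(N^2/V)^4$.

\section{The limit law of the maximum}

\subsection{A moment estimate}

Put
\[
U(x)=Ne^{-4m_N}\int_\T|P_x|^4\rd h.
\]
The following bound is proved by the barrier method of Bramson (1978), which Chhaibi, Madaule and Najnudel (2018) adapted to CUE.

\begin{proposition}\label{prop:U}
Under CUE, the variables $U$ are tight.
\end{proposition}

\begin{proof}
We use the representation of Killip and Nenciu (2004); see also Section 1.1 of Paquette and Zeitouni (2025). It provides random polynomials $\Phi_j$ of degree at most $j$ such that $|P_x|\le2|\Phi_{N-1}|$ on $\T$. For each fixed $h$, the sequence $\log|\Phi_j(h)|$ has the law of $\sum_{i<j}\log|1-\gamma_i|$, where the $\gamma_i$ are independent and
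\begin{equation}\label{gamma}
\E|1-\gamma_i|^z=\frac{\Gamma(i+2)\Gamma(i+2+z)}{\Gamma(i+2+z/2)^2},\qquad\operatorname{Re}z>-1.
\end{equation}

Let $n=\lfloor\log N\rfloor$. For $1\le k\le n$, put $N_k=\lfloor(N-1)e^{k-n}\rfloor$ and $S_k(h)=\log|\Phi_{N_k}(h)|-k$. Write $S_k=S_k(0)$ and $S_0=0$. Let $\Q$ tilt each $\gamma_i$ by $|1-\gamma_i|^2$. Since $\E|\Phi_j(0)|^2=(j+2)/2$, every nonnegative function $F$ of $S_1,\dots,S_k$ satisfies
\begin{equation}\label{tilt}
\E[F]\asymp e^{-k}\,\E_\Q[e^{-2S_k}F].
\end{equation}
Under $\Q$, the increments $X_k=S_k-S_{k-1}$ are independent. By \eqref{gamma} and Stirling's formula, for large $k$,
\[
\log\E_\Q e^{zX_k}=z^2/4+\OO\big(|z|(1+|z|)^2e^{-k}\big),\qquad|\operatorname{Re}z|\le1,\quad|z|\le e^{k/4}.
\]
So $X_k$ has uniformly exponential tails, and by Esseen's inequality it is within $\OO(e^{-k/4})$ of a Gaussian in Kolmogorov distance. Quantile coupling gives independent pairs $(X_k,Y_k)$, with $Y_k$ centered Gaussian of variance $\frac12$ and $\E_\Q|X_k-Y_k|\ll e^{-k/5}$. Call $k$ bad if $|X_k-Y_k|>e^{-k/10}$. This has probability $\ll e^{-k/10}$.

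For $A\ge1$, define
\[
B_k=A+\min\{0,\ \log(n-k+2)-\tfrac34\log n\}.
\]
Then $B_i\le A$, and $B_i-B_k\le\log(k-i+1)$ for $i\le k$. We claim that, for all real $y$,
\begin{equation}\label{ballot}
\Q\big(S_i\le B_i\text{ for }i<k,\ |S_k-B_k-y|\le1\big)\ll A(1+|y|)k^{-3/2}.
\end{equation}

Let $\ell$ be the last bad index up to $k$, with $\ell=0$ if there is none. The event $\ell>k/10$ has exponentially small probability. For a fixed $\ell\le k/10$, we have $S_i=S_\ell+Y_{\ell+1}+\dots+Y_i+\OO(1)$ for $\ell\le i\le k$. The event in \eqref{ballot} then imposes three conditions on the Gaussians after time $\ell$.
\begin{itemize}
\item Up to time $k/3$, their partial sums stay below $A+|S_\ell|+\OO(1)$.
\item For $j\le k/3$, we have $-(Y_k+\dots+Y_{k-j+1})\le|y|+\log(j+1)+\OO(1)$.
\item Their sum over the middle third lies in an interval of bounded length, determined by the other variables.
\end{itemize}
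Given the first $\ell$ pairs, these have joint probability $\ll(A+|S_\ell|)(1+|y|)k^{-3/2}$ by Lemma~\ref{lem:walk}. By Cauchy--Schwarz, $\E_\Q[(A+|S_\ell|);\,\ell\text{ bad}]\ll A\sqrt\ell\,e^{-\ell/20}$. Summing over $\ell$ proves \eqref{ballot}.

Let $\mathcal B$ be the event that $S_k(h)\le B_k$ for all $h$ and all $k\le n$. If it first fails at time $k$, then $S_k(h)>B_k-1$ on a set of measure $\gg e^{-k}$, by Lemma~\ref{lem:bern}. Hence \eqref{tilt} and \eqref{ballot} give
\[
\P(\mathcal B^c)\ll A\sum_{k\le n}e^{-2B_k}k^{-3/2}
\ll Ae^{-2A}\sum_{k\le n}k^{-3/2}\Big(1+\frac{n^{3/2}}{(n-k+2)^2}\Big)\ll Ae^{-2A}.
\]
The same two estimates give
\[
\E[U;\mathcal B]\ll n^3\,\E_\Q[e^{2S_n};\,S_i\le B_i\text{ for }i\le n]\ll n^3Ae^{2B_n}n^{-3/2}\ll Ae^{2A}.
\]
Tightness follows by taking $A$ large and applying Markov's inequality.
\end{proof}

\subsection{Bounded bandwidth}\label{s:bounded}

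Fix $K$ and $0<\e<1$. By \eqref{PZ} and Proposition~\ref{prop:U}, there is $A$ such that the set
\[
G=\{x:\ |M(x)-m_N|\le A,\ U(x)\le A\}
\]
has CUE probability at least $1-\e$. Implied constants in this subsection may depend on $K$ and $A$. By Lemma~\ref{lem:zeros}, there is $R=R(A)\ge1$ such that, for $x\in G$, each maximizer of $|P_x|$ is within $R/N$ of some $x_i$. Let $G_i$ be the set of $x\in G$ for which $i$ is the least index with $x_i$ within $R/N$ of a maximizer. These Borel sets partition $G$.

Write $x^{i\to v}$ for the configuration $x$ with $x_i$ replaced by $v$.

\begin{lemma}\label{lem:key}
Uniformly for all $x\in\T^N$,
\[
\sum_{i=1}^NN\int_\T\mathbf 1_{G_i}(x^{i\to v})\,(1+N|x_i-v|)^{-8}\rd v\ll1.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, let $I_r$ be the set of $i$ such that $x^{i\to v}\in G_i$ for some $v$ with $|v-x_i|\le r/N$. It is enough to prove that $\#I_r\ll r^5$, since the sum is then $\ll\sum r^5\cdot r\cdot r^{-8}$ over dyadic $r$.

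Take $i\in I_r$ and a corresponding $y=x^{i\to v}\in G_i$. Let $h$ be a maximizer of $|P_y|$ with $|h-v|\le R/N$. We have
\begin{equation}\label{swap}
|P_x(u)|=|P_y(u)|\frac{s(u-x_i)}{s(u-v)}\le|P_y(u)|\Big(1+\frac r{Ns(u-v)}\Big).
\end{equation}
For $|u-v|\ge1/N$, this is $\ll r|P_y(u)|$. For $|u-v|<1/N$, it is $\ll re^{m_N}$, by Bernstein's inequality and $P_y(v)=0$. Therefore
\begin{equation}\label{Ur}
U(x)\ll r^4\quad\text{whenever }I_r\ne\emptyset.
\end{equation}

On the other hand, $|P_y|\ge e^{M(y)}/2$ on $[h-1/N,h+1/N]$. This interval contains a subinterval of length $1/(2N)$ at distance at least $1/(2N)$ from $x_i$. On that subinterval, the equality in \eqref{swap} gives $|P_x|\gg e^{m_N}$. Thus, for each $i\in I_r$, the arc of radius $(r+R+1)/N$ around $x_i$ contributes $\gg1$ to $U(x)$.

By \eqref{Ur}, a maximal disjoint family of these arcs has $\ll r^4$ members. The concentric arcs of twice the radius cover all $x_i$ with $i\in I_r$. Each of them contains $\ll r$ points of $x$, by Lemma~\ref{lem:zeros} applied to its configuration $y$. Hence $\#I_r\ll r^5$.
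\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(i)]
Let $0<\eta<1$ be chosen later, and put $\delta=\eta/(2R+2)$. Take $x\in G_i$ and a maximizer $h$ within $R/N$ of $x_i$. For large $N$, moving $x_i$ away from $h$ by $\eta/N$ increases $\log|P_x(h)|$ by at least $\delta$. It therefore increases $M$ by at least $\delta$. By continuity, there is $v$ with
\[
|v-x_i|\le\eta/N,\qquad M(x^{i\to v})-m_N\in\delta\Z.
\]
Let $v(x)$ be the first such point in counterclockwise order, and put $Tx=x^{i\to v(x)}$. This defines a Borel map on $G$.

Put $L=(K+1)N$ and $V(u)=\sum_n\chi(n/L)e^{\ii nu}$, where $\chi$ is a fixed smooth even function of compact support, equal to $1$ on $[-1,1]$. By Poisson summation, $|V'(u)|\ll N^2(1+N|u|)^{-8}$. Define
\[
g_i(x)=\int_\T\mathbf 1_{G_i}(x^{i\to u})\big[V(x_i-v(x^{i\to u}))-V(x_i-u)\big]\rd u.
\]
Lemma~\ref{lem:key} gives $\sum_i|g_i|\ll\eta$ everywhere. We fix $\eta$ so that $\sum_i|g_i|\le\e$.

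Define signed measures $\sigma_i$ by
\[
\sigma_i(F)=\int_{G_i}\big[(\rho_NF)(Tx)-(\rho_NF)(x)\big]\rd x-\int g_i\,\rho_NF\rd x.
\]
Convolution with $V$ reproduces trigonometric polynomials of degree at most $L$. Hence $\sigma_i(F)=0$ for every bounded $F$ that is a trigonometric polynomial of degree at most $KN$ in $x_i$, whatever its dependence on the other variables.

Let $\mu=\rho_N\rd x+(1-\e)\sum_i\sigma_i$. It agrees with CUE on all the required polynomials, and in particular it has mass $1$. It is positive, because
\[
\mu(F)=\int\Big(1-(1-\e)\mathbf 1_G-(1-\e)\sum_ig_i\Big)\rho_NF\rd x+(1-\e)\int_G(\rho_NF)(Tx)\rd x.
\]
The first term has mass at most $3\e$. The second is carried by $\{M-m_N\in\delta\Z\}$, so this event has probability at least $1-3\e$. The formula also shows that $(1-\e)\sum_i\|\sigma_i\|\le3$. Let $\mu_N$ be the average of $\mu$ over permutations and rotations.

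Finally, let $f$ be a function of the set of points in $I$, with values in $[0,1]$, and let $F$ be its average over rotations. Changing one coordinate changes $F$ by at most $|I|/\pi$. Since $\sigma_i$ annihilates functions that do not depend on $x_i$,
\[
|\mu_N(f)-\E f|=|\mu(F)-\E F|\le3|I|/\pi\le|I|.
\]
Replacing $\e$ by $\e/3$ completes the proof.
\end{proof}

\subsection{Growing bandwidth}\label{s:growing}

Suppose that $K_N\to\infty$. Fix an even integer $p\ge6$, and put $D=\lfloor K_NN/(2p)\rfloor$. Let $\xi_1,\dots,\xi_N$ be independent variables in $[-\pi,\pi]$ with density proportional to
\[
\Big(\frac{\sin(Du/2)}{\sin(u/2)}\Big)^{4p}.
\]
This is an even trigonometric polynomial of degree at most $K_NN$, and $\|\xi_1\|_p\ll_p1/D=\oo(1/N)$. Write $x'=x+\xi$.

\begin{lemma}\label{lem:noise}
Uniformly in $x\in\T^N$, we have
\begin{equation}\label{up}
\E_\xi\int|P_{x'}|^q\rd h\le(1+\oo(1))\int|P_x|^q\rd h,\qquad q\in\{4,p\}.
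\end{equation}
Also, with probability $1-\oo(1)$, uniformly in $x$,
\begin{equation}\label{low}
M(x')\ge M(x)-\oo(1),\qquad U(x')\ge U(x)/2.
\end{equation}
\end{lemma}

\begin{proof}
For even $q$, comparing binomial coefficients gives
\[
\tfrac12\big((a+b)^q+(a-b)^q\big)\le(a^2+qb^2)^{q/2}.
\]
Apply this to the addition formula for the sine, and then use Minkowski's inequality. With $y=\sqrt p\,\|\xi_1\|_p$, we obtain
\[
\E_\xi\, s(u+\xi_1)^q\le(s(u)^2+y^2)^{q/2}\le\big|2\sin\tfrac{u+\ii y}2\big|^q.
\]
By independence, $\E_\xi|P_{x'}(h)|^q\le|Z(h+\ii y)|^q$. Since $Ny\to0$, Lemma~\ref{lem:bern} gives \eqref{up}.

Next, fix $C$ and a point $h$ with $W_x(h)\le CN^2$. The sum $\Sigma=\sum_j\xi_j^2/s(h-x_j)^2$ has mean $\oo(1)$. When $\Sigma\le\frac14$, Taylor's formula gives
\[
\log|P_{x'}(h)/P_x(h)|=\sum_jc_j\xi_j+\OO(\Sigma),\qquad|c_j|\le1/s(h-x_j).
\]
The linear term is centered and has variance $\oo(1)$. Thus $|P_{x'}(h)/P_x(h)|\to1$ in probability, uniformly in such $x$ and $h$. By Lemma~\ref{lem:zeros}, this applies at a maximizer, which proves the first part of \eqref{low}.

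Integration by parts, H\"older's inequality and Lemma~\ref{lem:bern} give
\[
\int Z^4W_x\rd h=4\int Z^2Z'^2\rd h\le N^2\int Z^4\rd h.
\]
So if $h$ is sampled with density proportional to $|P_x|^4$, then $W_x(h)/N^2$ is tight, and again $|P_{x'}(h)/P_x(h)|\to1$ in probability. This proves the second part of \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(ii)]
Sample $x$, independently of $\xi$, either from CUE or from a $K_N$-mimic. The density of $x'$ at a given point is the mean of a trigonometric polynomial of degree at most $K_NN$ in each $x_j$. So $x'$ has the same law in both cases.

Apply Lemma~\ref{lem:noise} under CUE, together with \eqref{PZ} and Proposition~\ref{prop:U}. It follows that $U(x')$ and $m_N-M(x')$ are bounded above in probability. By \eqref{low}, $U(x)$ is then tight under the mimic as well. In the limit $N\to\infty$, these bounds do not depend on $p$.

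Under either law, Lemma~\ref{lem:bern}, \eqref{up} and Markov's inequality show that, with probability at least $1-2/p$,
\[
e^{pM(x')}\ll pN\int|P_{x'}|^p\rd h\le p^2N\int|P_x|^p\rd h\le p^2e^{(p-4)M(x)+4m_N}U(x).
\]
The implied constant is absolute. Rearranging,
\[
M(x')-M(x)\le\frac{\OO(\log p)+\log U(x)+4(m_N-M(x'))}{p-4}.
\]
With \eqref{low}, this shows that $M(x')-M(x)\to0$ in probability under both laws, as $N\to\infty$ and then $p\to\infty$. Since $M(x')$ has the same law in the two cases, \eqref{PZ} passes from CUE to the mimic.
\end{proof}

\section{Fractional moments}\label{s:mom}

In this section, implied constants depend only on $\beta$. Put $f=s^\beta$ and $c_\beta=-\pi^{-1}\sin(\pi\beta/2)$. By hypothesis, $c_\beta\ne0$. Let $\kappa>K+1$ be a large integer, and put $L=\kappa N$.

\begin{lemma}\label{lem:laplace}
Let $\mathrm d\omega(y)=e^{-Ly}(2\sinh\frac y2)^\beta\rd y$ on $(0,\infty)$. For every trigonometric polynomial $F$ of degree at most $N$,
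\[
\int_\T F(u)e^{\pm\ii Lu}f(u)\rd u=c_\beta\int_0^\infty F(\pm\ii y)\rd\omega(y).
\]
\end{lemma}

\begin{proof}
For an integer $n>\beta/2$, the classical formula for the Fourier coefficients of $f$, the reflection formula and the beta integral give
\[
\int_\T e^{\pm\ii nu}f\rd u=\frac{(-1)^n\Gamma(1+\beta)}{\Gamma(1+\frac\beta2+n)\Gamma(1+\frac\beta2-n)}
=c_\beta\int_0^\infty e^{-ny}(2\sinh\tfrac y2)^\beta\rd y.
\]
The lemma follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Let $\mu_N$ have density
\[
\rho_N(x)\int_\T\prod_{j=1}^N\big(1+\cos(Lx_j+\phi)\big)\rd\phi.
\]
Every nonconstant term of the product has frequency $\pm L$ in some variable, so $\mu_N$ is a $K$-mimic.

Let $\E_f$ denote CUE tilted by $|P_x(0)|^\beta=\prod_jf(x_j)$. Let $\mathbf v(z)$ be the column vector of the first $N$ orthonormal polynomials for $f\rd u$, and put
\[
A=\int_\T\mathbf v(e^{\ii u})\mathbf v(e^{\ii u})^*e^{\ii Lu}f(u)\rd u.
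\]
Andr\'eief's identity gives
\begin{equation}\label{det}
\E_f\prod_j\big(1+z\cos(Lx_j+\phi)\big)=\det\big(\mathrm{Id}+\tfrac z2(e^{\ii\phi}A+e^{-\ii\phi}A^*)\big).
\end{equation}
The ratio of the two moments in the theorem is the average of \eqref{det} over $\phi$, at $z=1$. Odd powers of $z$ disappear in this average. The coefficient of $z^m$ is at most $\|A\|_1^m/m!$ in modulus, where $\|\cdot\|_1$ is the trace norm. So, provided that $\|A\|_1\le1$, the ratio equals
\begin{equation}\label{ratio}
1+\tfrac14\mathcal I+\OO(\|A\|_1^4),\qquad\mathcal I=\E_f\sum_{j\ne k}e^{\ii L(x_j-x_k)}.
\end{equation}

We first bound $\|A\|_1$. The one-point density under $\E_f$ is $f\|\mathbf v\|^2$. By \eqref{remove}, H\"older's inequality and Lemma~\ref{lem:KS},
\[
\|\mathbf v(e^{\ii u})\|^2=\frac{\E_{N-1}[|P(0)|^\beta|P(u)|^2]}{\MM_N(\beta)}\le\frac{\MM_{N-1}(\beta+2)}{\MM_N(\beta)}\ll N^{\beta+1}.
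\]
The maximum principle then gives $\|\mathbf v(e^{-y})\|\,\|\mathbf v(e^y)\|\ll N^{\beta+1}e^{Ny}$ for $y>0$. By Lemma~\ref{lem:laplace}, $A=c_\beta\int\mathbf v(e^{-y})\mathbf v(e^y)^*\rd\omega(y)$. Therefore
\begin{equation}\label{trace}
\|A\|_1\ll\kappa^{-\beta-1}.
\end{equation}

We now evaluate $\mathcal I$. By \eqref{remove}, the two-point density under $\E_f$ is $f(u)f(v)s(u-v)^2\Psi(u,v)$, where
\[
\Psi(u,v)=\E_{N-2}\big[|P(0)|^\beta|P(u)|^2|P(v)|^2\big]/\MM_N(\beta).
\]
This is a trigonometric polynomial of degree at most $N-2$ in each variable. By H\"older's inequality, it is bounded on $\T^2$ by $\Psi(0,0)\asymp N^{2\beta+4}$. Bernstein's inequality, applied to each Taylor coefficient, gives
\[
|\Psi(\ii y,-\ii y')-\Psi(0,0)|\le\Psi(0,0)\big(e^{N(y+y')}-1\big),\qquad y,y'>0.
\]
Apply Lemma~\ref{lem:laplace} in both variables, and substitute $y=t/L$, $y'=t'/L$. This yields
\begin{align*}
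\mathcal I&=-c_\beta^2\iint\big(2\sinh\tfrac{y+y'}2\big)^2\,\Psi(\ii y,-\ii y')\rd\omega(y)\rd\omega(y')\\
&=-\frac{c_\beta^2\,\Psi(0,0)}{L^{2\beta+4}}\Big(\int_0^\infty\!\!\int_0^\infty(t+t')^2(tt')^\beta e^{-t-t'}\rd t\rd t'+\OO(1/\kappa)\Big).
\end{align*}
For large $\kappa$, we get $\mathcal I\le-c'\kappa^{-2\beta-4}$ with $c'=c'(\beta)>0$. By \eqref{trace}, the error in \eqref{ratio} is $\OO(\kappa^{-4\beta-4})$, which is of smaller order. Fixing $\kappa$ large enough proves the theorem.
\end{proof}

\section{Long intervals}\label{s:long}

\subsection{Perturbing the middle coefficients}

Fix a small $\eta>0$, on which implied constants may depend. Let $\psi\ge0$ be a nonzero smooth even function with compact support in $(-\frac16,\frac16)$, and put
\[
b(h)=N^{2-2\eta}\,\frac{\sum_j\psi(j/N-\frac12)e^{\ii(N/2-j)h}}{\sum_j\psi(j/N-\frac12)}.
\]
Then $b$ is real and $b(0)=N^{2-2\eta}$. By Poisson summation, $|b(h)|\ll N^{2-2\eta}(1+N|h|)^{-10}$.

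For $t\in[0,2\pi)$ and $\lambda\in\R$, let $T_{t,\lambda}$ be the map of $\mathcal S_N$ that replaces $Z$ by $Z+\lambda b(\cdot-t)$. It changes only the coefficients with $N/3<j<2N/3$. If $F$ is admissible, then $F(T_{t,\lambda}P)$ is a polynomial of degree at most $5$ in $\lambda$.

We use the measure $\mathfrak m=|\mathrm da_1\wedge\dots\wedge\mathrm da_N|$ on $\mathcal S_N$; compare Farmer, Mezzadri and Snaith (2006). It is arc length in $a_N$ times Lebesgue measure on the real affine space where $a_N$ is fixed. Each $T_{t,\lambda}$ acts on these spaces by translation, so it preserves $\mathfrak m$. The map from roots to coefficients has Jacobian $|\Delta|$. Hence CUE has density proportional to $|\Delta|$ with respect to $\mathfrak m$, on the set where all zeros are real.

Define
\[
D_t(x)=\sum_j\frac{|b(x_j-t)|}{|Z'(x_j)|}\sum_{k\ne j}\frac1{|x_j-x_k|}.
\]

\begin{lemma}\label{lem:stable}
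If $D_t(x)\le1/100$ and $|\lambda|\le1$, then $T_{t,\lambda}P_x=P_{x'}$ for some $x'\in\T^N$ with $|\Delta(x')|\ge|\Delta(x)|/2$.
\end{lemma}

\begin{proof}
Put $\e_j=\lambda b(x_j-t)/Z'(x_j)$. Then
\begin{equation}\label{pf}
\frac{Z(h)+\lambda b(h-t)}{Z(h)}=1+\sum_j\frac{\e_j}2\cot\frac{h-x_j}2.
\end{equation}
Indeed, the difference of the two sides is entire and bounded, and its limits at $\pm\ii\infty$ are opposite.

Let $d_j=\min_{k\ne j}|x_j-x_k|$, so that $\sum_j|\e_j|/d_j\le1/100$. The intervals $|h-x_j|\le2|\e_j|$ are disjoint. On the $j$-th one, the terms with $k\ne j$ in \eqref{pf} total at most $2\sum_k|\e_k|/d_k\le1/50$ in modulus. If $\e_j\ne0$, then \eqref{pf} is positive at $x_j-2\e_j$, and it tends to $-\infty$ as $h\to x_j$ from that side. If $\e_j=0$, then $x_j$ remains a zero. We obtain $N$ distinct real zeros with $|x_j'-x_j|\le2|\e_j|$. Since $|(\log s)'(u)|\le1/|u|$,
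\[
\Big|\log\frac{|\Delta(x')|}{|\Delta(x)|}\Big|\le\sum_{j<k}\frac{4(|\e_j|+|\e_k|)}{|x_j-x_k|}\le4D_t(x)\le\frac1{25}.\qedhere
\]
\end{proof}

\subsection{Estimates at a high point}

Let $\mathcal G_t$ be the set of configurations such that
\begin{equation}\label{Gt}
N^{2-\eta}\le|P_x(t)|\le N^{2+\eta},\qquad\int|P_x|^2\rd h\le N^{3+3\eta},\qquad D_t(x)\le\tfrac1{100}.
\end{equation}

\begin{lemma}\label{lem:G}
We have $N^{-4-4\eta}\ll\P(\mathcal G_t)\ll N^{-4+4\eta}$.
\end{lemma}

\begin{proof}
By rotation, take $t=0$. The upper bound follows from $\MM_N(4)\asymp N^4$. Let $\Q$ be CUE tilted by $|P_x(0)|^4$. For the lower bound, it is enough to show that $\Q(\mathcal G_0)\to1$.

By Lemma~\ref{lem:KS}, $\E_\Q|P(0)|^{\pm2\eta}\asymp N^{\pm4\eta+\eta^2}$. The first condition in \eqref{Gt} therefore fails with probability $\ll N^{-\eta^2}$.

Let $r_2(u,v)\ll N^2\min(1,N^2|u-v|^2)$ be the two-point density of CUE in dimension $N+2$. By \eqref{remove} and Cauchy--Schwarz,
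\[
\E|P(0)P(h)|^2=r_2(0,h)/s(h)^2\ll\min(N^4,N^2|h|^{-2}).
\]
Hence $\E_\Q\int|P(h)/P(0)|^2\rd h\ll1/N$. Markov's inequality gives the second condition with probability $1-\oo(1)$.

For the third condition, note that $|Z'(x_j)|=|P_y(x_j)|$, where $y$ is $x$ with $x_j$ removed. By \eqref{remove} and Lemma~\ref{lem:KS},
\[
\E_\Q\sum_j\frac{|P(0)|^2}{|Z'(x_j)|^2}(1+N|x_j|)^{-8}
=\frac{\MM_{N-1}(6)}{\MM_N(4)}\int_\T\frac{s(u)^6\rd u}{(1+N|u|)^8}\ll N^{-2}.
\]
So, with probability $1-\oo(1)$, we have $|P(0)/Z'(x_j)|\le N^{\eta/3-1}(1+N|x_j|)^4$ for all $j$. Together with the first condition, this gives
\begin{equation}\label{D}
D_0(x)\ll N^{-1-2\eta/3}\sum_{j\ne k}\frac{(1+N|x_j|)^{-6}}{|x_j-x_k|}.
\end{equation}

Under $\Q$, the points are determinantal. Their kernel projects onto the polynomials of degree less than $N+2$ that are divisible by $(1-z)^2$. As a positive semidefinite kernel, it is dominated by the CUE kernel in dimension $N+2$. The two-point density under $\Q$ is therefore at most $r_2$. It follows that the sum in \eqref{D} has mean $\ll N\log N$, so $D_0\to0$ in $\Q$-probability.
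\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

For a probability measure $\pi$ on $\R$, define a measure on $\mathcal S_N$ by
\[
\sigma_\pi(F)=\frac{N^{1-5\eta}}{32}\int_\T\int_\R\E\big[F(T_{t,\lambda}P_x);\,\mathcal G_t\big]\rd\pi(\lambda)\rd t.
\]
By Lemma~\ref{lem:G}, its mass is $\gg N^{-3-9\eta}$ and $\ll N^{-3-\eta}$.

Let $\pi_0$ be uniform on $[-1,1]$. We claim that $\sigma_{\pi_0}\le\P$. Put
\[
\mathcal H_t=\Big\{|P(t)|\ge\tfrac12N^{2-\eta},\ \int|P|^2\rd h\le4N^{3+3\eta}\Big\}.
\]
For $|\lambda|\le1$ and large $N$, the map $T_{t,\lambda}$ sends $\mathcal G_t$ into $\mathcal H_t$. By Lemma~\ref{lem:stable} and the invariance of $\mathfrak m$, the image of the measure $\mathbf 1_{\mathcal G_t}\P$ is at most $2\cdot\mathbf 1_{\mathcal H_t}\P$. For every $P$, Chebyshev's inequality gives $\int\mathbf 1_{\mathcal H_t}(P)\rd t\le16N^{5\eta-1}$. This proves the claim.

For $S\ge1$, we construct a symmetric law $\pi_S$ with the same first five moments as $\pi_0$. Place total mass $1/(20S^4)$ at $\pm S$, total mass $a$ at $\pm r$, and the rest at $0$, where
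\[
ar^2=\frac13-\frac1{20S^2},\qquad ar^4=\frac3{20}.
\]
This is possible because $a\le20/27$. Then
\[
\mu_N=\P-\sigma_{\pi_0}+\sigma_{\pi_S}
\]
is a probability measure. It agrees with CUE on all admissible polynomials, and for large $N$ it is within $N^{-3}$ of CUE in total variation.

Take $V=N^{(5+\theta)/4-5\eta}$ and $S=2V/N^{2-2\eta}$. Since $\theta>3$, we have $V\ge N^{2+\eta}$ for small $\eta$. On $\mathcal G_t$, it follows that $|(T_{t,\pm S}P_x)(t)|\ge2V-N^{2+\eta}\ge V$. Therefore
\[
\mu_N\big(\max_h|P(h)|\ge V\big)\gg N^{-3-9\eta}S^{-4}\gg N^{5-17\eta}V^{-4}=N^{3\eta-\theta}.
\]
With probability $1-\oo(1)$, one of the $J$ samples has maximum at least $V$. By Lemma~\ref{lem:bern}, that sample has $\int|P_j|^\beta\rd h\gg V^\beta/N$. Letting $\eta\to0$ sufficiently slowly gives both lower bounds.

The fourth moment is admissible, so $\sum_j\int|P_j|^4\rd h\le N^{4+\theta+\oo(1)}$ with probability $1-\oo(1)$. Lemma~\ref{lem:bern} then bounds every $|P_j|$ by $N^{(5+\theta)/4+\oo(1)}$. Writing $|P_j|^\beta=|P_j|^{\beta-4}|P_j|^4$ gives the upper bound for the moments. \qed

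\appendix
\section{Useful estimates}

The first lemma collects classical inequalities; see Boas (1954, Chapters 6 and 11).

\begin{lemma}[Bernstein's inequalities]\label{lem:bern}
Let $Z(h)=\sum_{j=0}^Nc_je^{\ii(N/2-j)h}$. For $1\le q\le\infty$ and real $y$,
\[
\|Z'\|_q\le\tfrac N2\|Z\|_q,\qquad\|Z(\cdot+\ii y)\|_q\le e^{N|y|/2}\|Z\|_q.
\]
In particular, $|Z|\ge(1-Nt/2)\|Z\|_\infty$ within distance $t$ of a maximizer, and $\|Z\|_\infty^q\ll qN\|Z\|_q^q$ for finite $q$.
\end{lemma}

\begin{lemma}\label{lem:zeros}
Let $h$ maximize $|P_x|$, and let $d=\min_j|x_j-h|$. For all $t>0$,
\[
\#\{j:|x_j-h|\le t\}\le2Nt.
\]
Moreover, $W_x(h)\ll N^2$ and $N\int|P_x|^4\rd u\gg e^{4M(x)}\sqrt{Nd}$.
\end{lemma}

\begin{proof}
On the complex disc of radius $et$ around $h$, we have $\log|Z|\le M(x)+eNt/2$. Jensen's formula gives the first bound, and hence $d\ge1/(2N)$. By partial summation, $W_x(u)\ll N/d$ for $|u-h|\le d/2$. The function $\log|Z|$ has derivative $0$ at $h$ and second derivative $-W_x$. So $|P_x(u)|\gg e^{M(x)}$ for $|u-h|\le\frac14\sqrt{d/N}$, which gives the last bound.
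\end{proof}

\begin{lemma}[Keating and Snaith, 2000]\label{lem:KS}
For fixed $\beta\ge0$,
\[
\MM_N(\beta)=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+\beta)}{\Gamma(j+\beta/2)^2}\asymp N^{\beta^2/4}.
\]
\end{lemma}

We combine this with the following identity, which is immediate from the definition of $\rho_N$:
\begin{equation}\label{remove}
N\rho_N(y,u)=\rho_{N-1}(y)\,|P_y(u)|^2,\qquad y\in\T^{N-1},\ u\in\T.
\end{equation}

The last lemma is the standard barrier estimate; see Pemantle and Peres (1995) and Bramson, Ding and Zeitouni (2016).

\begin{lemma}\label{lem:walk}
Let $Y_1,Y_2,\dots$ be independent centered Gaussians of variance $\frac12$. Uniformly for $a\ge0$ and $k\ge1$, the probability that $Y_1+\dots+Y_j\le a+\log(j+1)$ for all $j\le k$ is $\ll(1+a)/\sqrt k$.
\end{lemma}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Arguin, L.-P., Bourgade, P. and Radziwi\l\l, M. (2020, 2023). The Fyodorov--Hiary--Keating conjecture. I, II. arXiv:2007.00988, arXiv:2307.00982.

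Arguin, L.-P., Ouimet, F. and Radziwi\l\l, M. (2021). Moments of the Riemann zeta function on short intervals of the critical line. \emph{Ann. Probab.} 49.

Bettin, S., Bui, H. M., Li, X. and Radziwi\l\l, M. (2020). A quadratic divisor problem and moments of the Riemann zeta-function. \emph{J. Eur. Math. Soc.} 22.

Bettin, S., Chandee, V. and Radziwi\l\l, M. (2017). The mean square of the product of the Riemann zeta-function with Dirichlet polynomials. \emph{J. Reine Angew. Math.} 729.

Boas, R. P. (1954). \emph{Entire Functions.} Academic Press.

Bramson, M. (1978). Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31.

Bramson, M., Ding, J. and Zeitouni, O. (2016). Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52.

Chhaibi, R., Madaule, T. and Najnudel, J. (2018). On the maximum of the C$\beta$E field. \emph{Duke Math. J.} 167.

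Conrey, J. B. (1989). More than two fifths of the zeros of the Riemann zeta function are on the critical line. \emph{J. Reine Angew. Math.} 399.

Conrey, J. B., Farmer, D. W., Keating, J. P., Rubinstein, M. O. and Snaith, N. C. (2005). Integral moments of $L$-functions. \emph{Proc. London Math. Soc.} 91.

Farmer, D. W., Mezzadri, F. and Snaith, N. C. (2006). Random polynomials, random matrices and $L$-functions. II. \emph{Nonlinearity} 19.

de Faveri, A. and Pandey, M. (2026). The sixth moment of the Riemann zeta function. arXiv:2610.01035.

Fyodorov, Y. V., Hiary, G. A. and Keating, J. P. (2012). Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function. \emph{Phys. Rev. Lett.} 108.

Fyodorov, Y. V. and Keating, J. P. (2014). Freezing transitions and extreme values: random matrix theory, $\zeta(\frac12+\ii t)$ and disordered landscapes. \emph{Philos. Trans. Roy. Soc. A} 372.

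Harper, A. J. (2013). Sharp conditional bounds for moments of the Riemann zeta function. arXiv:1305.4618.

Heap, W., Radziwi\l\l, M. and Soundararajan, K. (2019). Sharp upper bounds for fractional moments of the Riemann zeta function. \emph{Q. J. Math.} 70.

Keating, J. P. and Snaith, N. C. (2000). Random matrix theory and $\zeta(1/2+\ii t)$. \emph{Comm. Math. Phys.} 214.

Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} 2004.

Lagarias, J. C. and Rodgers, B. (2020). Higher correlations and the Alternative Hypothesis. arXiv:1905.12123.

Lagarias, J. C. and Rodgers, B. (2021). Band-limited mimicry of point processes by point processes supported on a lattice. arXiv:1907.03391.

Lambert, G., Najnudel, J., Paquette, E. and Zeitouni, O. (2026). The mass of the critical C$\beta$E chaos. arXiv:2611.38764.

Ouimet, F. (2026). Convergence in law of the maximum of the Riemann zeta function on expanding intervals near the critical line. arXiv:2611.01905.

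Paquette, E. and Zeitouni, O. (2025). The extremal landscape for the C$\beta$E ensemble. arXiv:2209.06743.

Pemantle, R. and Peres, Y. (1995). Critical random walk in random environment on trees. \emph{Ann. Probab.} 23.

Rodgers, B. and Vallabhaneni, H. S. (2023). Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble. arXiv:2301.00268.

Rudnick, Z. and Sarnak, P. (1996). Zeros of principal $L$-functions and random matrix theory. \emph{Duke Math. J.} 81.

Soundararajan, K. (2009). Moments of the Riemann zeta function. \emph{Ann. of Math.} 170.

Tao, T. (2019). The alternative hypothesis for unitary matrices. Blog post, \emph{What's new}, 8 May.
\par}

\end{document}
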